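\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,dsfont,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\tst}{\mathsf{t}}
\allowdisplaybreaks

\title{Common Receiver Reconstructions Make the Wyner--Ziv Problem Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider successive refinement for two receivers that have side information and must output the same reconstruction. Vellambi and Timo bounded the rate region of this problem, determined it for six classes of sources, and left the general case open. We show that the general case has no computable solution: no algorithm approximates the minimum sum rate of every finite memoryless source to within one bit, or to within any other fixed error. This holds even when the two side information variables are exchangeable. Without the agreement requirement, the problem is then that of Wyner and Ziv, so the uncomputability is caused by agreement alone. It follows that neither of the known general bounds is tight, and that no algorithmically generated family of outer bounds determines the region. The proof constructs sources for which every nearly optimal code contains a system of finite permutations, and applies the undecidability theorem behind the refutation of the Aldous--Lyons conjecture.
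\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{T}{his} paper is about the rate needed to make two receivers agree. An encoder observes a discrete memoryless source $S$ and serves two receivers, which hold side information $U$ and $V$, respectively. It sends
\begin{itemize}
\item a common message, seen by both receivers, and
\item a private message, seen only by the receiver that holds $V$.
\end{itemize}
Both reconstructions must meet a distortion constraint, and they must coincide with probability close to one. Vellambi and Timo~\cite{VT13,VT16} introduced this requirement under the name \emph{common receiver reconstructions} (CRR). The encoder need not know the reconstruction on which the receivers agree.

Without the CRR constraint, a single-letter solution is known for one receiver~\cite{WZ}, and for two receivers when the one that gets both messages has the better side information in the sense of stochastic degradation~\cite{HB,SM}. General achievability results are given in~\cite{TCG}. Steinberg~\cite{St} solved the one-receiver problem in which the encoder must be able to reproduce the reconstruction, and Ahmadi \emph{et al.}~\cite{ATSP} extended that model to two receivers. The work closest to ours is~\cite{VT16}. It gives an inner and an outer bound for the CRR problem and shows that they meet for six classes of sources, among them all sources of full support and all sources for which $S-V-U$ is a Markov chain. In each class the answer has one auxiliary random variable, and the reconstruction is a function of a G\'acs--K\"orner common part~\cite{GK}. These results suggest that agreement makes the problem easier, and they leave open the characterization of the region for a general source.

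We show that no computable characterization exists. Moreover, the obstruction appears in the case that should be simplest, in which $U$ and $V$ are \emph{exchangeable}. The two receivers are then statistically identical. If they need not agree, the optimal rate is the Wyner--Ziv function. If they must also agree with the encoder, it is Steinberg's function. Both are minima of one mutual information. The CRR rate lies between them, and we prove that it cannot be computed to within any fixed number of bits. In particular, the result of~\cite{VT16} for physically degraded side information has no computable extension to stochastically degraded side information.

Undecidability is known for network coding and for conditional information inequalities~\cite{Li,KY,Yashfe}, and capacity is uncomputable for channels with memory~\cite{EP}. Those results encode a computation in a growing number of terminals or random variables, or in the memory of the channel. Our problem is memoryless and has three terminals. Showing that a particular single-letter region is not tight, as was recently done for Marton's region~\cite{HLL}, leaves room for a better formula. Our theorem excludes every formula that can be evaluated.

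The mechanism is as follows. Each receiver sees the source bits through its own erasure pattern, and both receivers know both patterns. At a few letters, whose positions the encoder does not know, the receivers can agree on a useful output provided that \emph{at least one} of them can infer a bit of that letter from the message and the other letters. The two receivers thus have two chances to succeed, and this favours short parity checks over random binning alone. We tune the source so that every nearly optimal code, linear or not, behaves like a partition of the bits into parity checks of length three. Such a partition defines permutations of the letters together with relations among them. A weak dependence between the two erasure patterns makes the distortion sensitive to the points at which prescribed permutations agree. Optimizing such statistics over finite permutations is uncomputable, by a theorem of Bowen, Chapman, Lubotzky and Vidick~\cite{BCLV,BCV} that builds on $\mathrm{MIP}^*=\mathrm{RE}$~\cite{MIP}. That theorem is the only deep result we use without proof.

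Section~\ref{sec:setup} fixes notation, states the permutation problem, and defines the coding problem. Section~\ref{sec:main} presents the main theorem, the construction, and the lemmas from which the theorem follows. Section~\ref{sec:concl} concludes the paper. The lemmas are proved in the appendices.

\section{Notation, Subgroup Tests, and Problem Setup}\label{sec:setup}

\subsection{Notation}

All alphabets are finite. We write $[m]=\{1,\dots,m\}$, $x^n=(x_1,\dots,x_n)$, and $x^{n\setminus i}$ for $x^n$ with its $i$th entry deleted. Information is measured in bits, $h_2$ is the binary entropy function, and $\ind\{\cdot\}$ is an indicator. The all-zero and all-one vectors are $\mathbf 0$ and $\mathbf 1$.

A real number attached to each instance of a problem is \emph{enumerable from above} if an algorithm, given the instance, lists rationals whose infimum is that number. \emph{Enumerable from below} is defined with the supremum. A quantity is \emph{computable} if it can be approximated to any requested accuracy. This is the case exactly when it is enumerable from both sides.

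\subsection{Subgroup Tests and Triangle Systems}

\begin{definition}
A \emph{subgroup test} consists of a finite nonempty set $\Sigma$, a finite set $\W$ of non-identity elements of the free group on $\Sigma$, and a function $\mathsf a:2^{\W}\to\mathbb Q\cap[0,1]$. An assignment $\sigma$ of permutations of $[m]$ to the elements of $\Sigma$ extends to the free group and has the value
\[
\frac1m\sum_{i=1}^m\mathsf a\big(\{w\in\W:\sigma(w)i=i\}\big).
\]
The \emph{sofic value} $\val$ of the test is the supremum of this quantity over all $m$ and $\sigma$.
\end{definition}

In~\cite{BCLV} a test is a random choice among finitely many Boolean challenges. Averaging over the choice gives the form above.

\begin{theorem}[\cite{BCLV,BCV}]\label{thm:AL}
There is no algorithm that, given a subgroup test and a rational $\xi>0$, outputs a rational within $\xi$ of its sofic value.
\end{theorem}

Listing all assignments shows that $\val$ is enumerable from below. Hence it is not enumerable from above. We use the following reformulation, which matches the structure of parity checks.

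\begin{definition}\label{def:system}
A \emph{triangle system} has a finite set $\mathcal K$ of \emph{colours}, and the set of \emph{types} $\T=\mathcal K\times\{0,1,2\}$. An \emph{arrow} is an ordered pair $(a,b)$ of distinct types of one colour. The system also has a nonempty finite set of \emph{tests} $\tau$, with rational weights $c_\tau$. Each test is a set of at least two arrows, all of different colours. The set of colours of one test is never contained in that of another.

A \emph{model} is a family $(\sigma_a)_{a\in\T}$ of permutations of some $[m]$. The arrow $(a,b)$ acts by $\pi_{ab}=\sigma_b\sigma_a^{-1}$. The model is \emph{proper} if no $\pi_{ab}$ has a fixed point. Its value is
\[
\sum_\tau\frac{c_\tau}{m}\,\big|\{i\in[m]:\pi_{ab}(i)\text{ is the same for all }(a,b)\in\tau\}\big|.
\]
Let $\omega$ be the supremum of the values of all models, and $\omega'$ the supremum over proper models.
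\end{definition}

\begin{lemma}\label{lem:system}
From a subgroup test and a positive integer $\Lambda$ one can compute a triangle system and a rational $c_0$ such that $\val\le c_0+\omega'$. If $\Lambda$ is large enough, then also $c_0+\omega\le\val$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:system}.
\end{IEEEproof}

\subsection{Problem Setup}

An \emph{instance} consists of a pmf $p_{SUV}$, a reconstruction alphabet $\hat{\mathcal S}$, and a distortion measure $d:\mathcal S\times\hat{\mathcal S}\to[0,\infty)$, with $p_{SUV}$ and $d$ rational. The triples $(S_i,U_i,V_i)$ are i.i.d.\ with law $p_{SUV}$. A code of length $n$ maps $S^n$ to messages $M_{uv}$ and $M_v$. Receiver~1 computes $\hat S^n$ from $(M_{uv},U^n)$, and Receiver~2 computes $\tilde S^n$ from $(M_{uv},M_v,V^n)$.

\begin{definition}[\cite{VT16}]\label{def:adm}
A pair $(r_{uv},r_v)\in[0,\infty)^2$ is \emph{$D$-admissible} if for every $\varepsilon>0$ there is a code whose messages have rates at most $r_{uv}+\varepsilon$ and $r_v+\varepsilon$, whose two expected per-letter distortions are at most $D+\varepsilon$, and for which
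\begin{equation}\label{eq:crr}
\Pr[\hat S^n\ne\tilde S^n]\le\varepsilon .
\end{equation}
The set of these pairs is $\mathcal R(D)$.
\end{definition}

We study the minimum sum rate and one of its Lagrangians,
\[
R(D)=\inf\{r_{uv}+r_v:(r_{uv},r_v)\in\mathcal R(D)\},\qquad
\J=\inf_{D\ge0}\{R(D)+D\}.
\]
The function $R$ is nonincreasing. It is infinite below $\underline D=\E\min_{\hat s}d(S,\hat s)$, finite from $\underline D$ on, and zero from $\overline D=\max d$ on.

An instance is \emph{exchangeable} if $U$ and $V$ have the same alphabet and $p_{SUV}(s,u,v)=p_{SUV}(s,v,u)$. In that case a code for one receiver serves both, and the results of~\cite{WZ,St} give
\begin{equation}\label{eq:sandwich}
\min_{\substack{A-S-U,\ f\\ \E d(S,f(A,U))\le D}}I(S;A|U)\ \le\ R(D)\ \le\ \min_{\substack{\hat S-S-U\\ \E d(S,\hat S)\le D}}I(S;\hat S|U).
\end{equation}
The left side is the optimal sum rate when~\eqref{eq:crr} is dropped.

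\section{Main Results}\label{sec:main}

\subsection{Uncomputability of the Rate Region}

\begin{theorem}\label{thm:main}
The following hold on the class of exchangeable instances.
\begin{itemize}
\item[(a)] The Lagrangian $\J$ is not enumerable from below.
\item[(b)] Fix any $\Delta>0$. No algorithm, given an instance and a rational $D>\underline D$, always outputs a number within $\Delta$ of $R(D)$.
\end{itemize}
Both statements remain true if the private message is removed, and if~\eqref{eq:crr} is relaxed to $\frac1n\sum_i\Pr[\hat S_i\ne\tilde S_i]\le\varepsilon$.
\end{theorem}

Part (a) is a statement about converses. Suppose that an algorithm lists valid outer bounds, possibly infinitely many and with more and more auxiliary variables, whose Lagrangians it can evaluate. Then there is an instance for which all these Lagrangians stay below $\J$ by a fixed positive amount.

\begin{corollary}\label{cor:bounds}
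There is an exchangeable instance for which the inner bound $\mathcal R^\dagger(D)$ of~\cite{VT16} is strictly smaller than $\mathcal R(D)$ for some $D$. There is also one for which the outer bound $\mathcal R^\ddagger(D)$ of~\cite{VT16} is strictly larger. The same holds for the $j$-letter extension of either bound, for every fixed $j$.
\end{corollary}

\begin{remark}
If $p_{SUV}$ has full support, then $R(D)$ equals the right side of~\eqref{eq:sandwich} for exchangeable instances, by~\cite[Thm.~4]{VT16}. Every instance used below is therefore a limit of solved instances. The discontinuity of the region observed in~\cite{VT16} is what allows such limits to be uncomputable.
\end{remark}

The next two subsections give the construction. The theorem and the corollary are proved in Section~\ref{sec:proof}.

\subsection{An Extremal Problem for Two Erasure Patterns}\label{sec:extremal}

Fix a triangle system with $n_0$ tests and $k=|\T|$ types. Assign distinct primes, each at least $37$, to the types. Let $q_a$ be the reciprocal of the prime of type $a$, and let $\theta_a=-\ln(1-q_a)$. If $b$ and $b'$ are the other two types with the colour of $a$, put
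\[
\mu_a=1-(1-q_b)(1-q_{b'}).
\]
Define
\begin{equation}\label{eq:psi}
\psi_a(\mu)=\int_0^1\big(1-(1-\mu)^t\big)\theta_ae^{-\theta_at}\,dt,\qquad
\lambda_a=\frac{\psi_a'(\mu_a)}{2\mu_a},\qquad
\phi^*=\sum_{a\in\T}\big(\psi_a(\mu_a)-\lambda_a\mu_a^2\big).
\end{equation}
The numbers $\lambda_a$ and $\phi^*$ are computable from the system.

\begin{lemma}\label{lem:tangent}
We have $\lambda_a>4q_a$, and $\mu_a$ is the unique maximizer of $\psi_a(\mu)-\lambda_a\mu^2$ on $[0,1]$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:small}.
\end{IEEEproof}

Let $P$ be the product pmf on $\{0,1\}^{\T}$ under which entry $a$ equals $1$ with probability $q_a$. A $1$ stands for an erasure. Define
\begin{equation}\label{eq:Q}
Q(x,x')=P(x)P(x')\Big(1+\frac1{n_0}\sum_\tau\chi_\tau(x)\chi_\tau(x')\Big),\qquad
\chi_\tau(x)=\prod_{(a,b)\in\tau}(x_b-q_b).
\end{equation}
Each $\chi_\tau$ has mean zero and absolute value less than one. So $Q$ is a symmetric rational pmf with both marginals $P$. For $B\in\{0,1\}^\T$ let
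\[
\tst(B)=\sum_\tau\frac{c_\tau}{s_\tau}\prod_{(a,b)\in\tau}(B_a-\mu_a^2),\qquad
s_\tau=\frac1{n_0}\prod_{(a,b)\in\tau}q_b^2(1-\mu_a)^2 .
\]
Put $C_\tst=1+\sum_\tau|c_\tau|/s_\tau$ and $\kappa_0=\min_aq_a/C_\tst$. Then $|\tst|\le C_\tst$ and $|\omega|\le C_\tst$.

A \emph{slot} is a pair $\alpha=(i,a)\in[m]\times\T$, with \emph{position} $i$ and type $a$. We write $q_\alpha=q_a$ and $\theta_\alpha=\theta_a$. Let $X,X'\in\{0,1\}^{[m]\times\T}$ be two erasure patterns, drawn from $Q$ independently at each position. A model on $[m]$ partitions the slots into \emph{triangles}, one for each colour and each $j\in[m]$: the triangle consists of the slots $(\sigma_a(j),a)$ for the three types $a$ of that colour. Conversely, every partition of the slots into triples that contain the three types of one colour comes from a model. Let $O_\alpha(x)$ indicate that $x$ erases at least one of the other two slots in the triangle of $\alpha$.

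\begin{lemma}\label{lem:coupling}
\begin{itemize}
\item[(a)] Every real function $f$ satisfies $\E[f(X)f(X')]\ge(\E f(X))^2$.
\item[(b)] Given a model, let $B_{i,a}=O_{(i,a)}(X)O_{(i,a)}(X')$ and $B_i=(B_{i,a})_{a\in\T}$. Then $\E B_{i,a}=\mu_a^2$, and $\frac1m\sum_i\E\tst(B_i)$ is the value of the model.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:small}.
\end{IEEEproof}

We will interpolate between no erasures and the pattern $X$. Attach to each slot $\alpha$ an independent Poisson process of rate $\theta_\alpha$ on $[0,1]$, and let $X^t$ erase the slots that have a point in $[0,t]$. We may take $X=X^1$.

\begin{lemma}\label{lem:cube}
Let $G:\{0,1\}^{[m]\times\T}\to\{0,1\}$, let $g=\E G(X)$, and let $G^t=\E[G(X)|X^t]$.
\begin{itemize}
\item[(a)] If $t=j/l$ with integers $1\le j\le l$, and $\delta>0$, then
$\Pr[G^t\le\delta]\le1-g^t+(l\delta)^t$.
\item[(b)] For every $\xi>0$ there are a rational $t\in(0,1)$ and $\xi'>0$, independent of $m$ and $G$, with the following property. Suppose that for some type $a$,
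\[
|g-(1-\mu_a)|\le\xi'\quad\text{and}\quad\Pr[G^t\le\xi']\ge1-(1-\mu_a)^t-\xi'.
\]
Then there is a pair $N$ of slots, one of each of the other two types with the colour of $a$, such that $\Pr[G(X)\ne\ind\{X_N=\mathbf 0\}]\le\xi$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cube}.
\end{IEEEproof}

For monotone $G$, part (a) is essentially the wear-out inequality of Birnbaum, Esary and Marshall~\cite{BEM}, and part (b) is akin to the stability of the biased edge-isoperimetric inequality~\cite{EKL}. We need versions that do not assume monotonicity.

Now let $Z\in\{0,1\}^{[m]\times\T}$ have an arbitrary law $\nu$ and be independent of $(X,X')$. In the application, $\nu$ is the posterior law of the source bits given the message. Let $z[x]$ denote the entries of $z$ that $x$ does not erase, and $z[x;i]$ those among them whose position is not $i$. Fix $\zeta\in(0,\frac12)$. For $\alpha=(i,a)$ define the \emph{failure indicator}
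\begin{equation}\label{eq:F}
F_\alpha(x,z)=\ind\big\{\Pr\big[Z_\alpha=z_\alpha\,\big|\,Z[x;i]=z[x;i]\big]<1-\zeta\big\}.
\end{equation}
With $B_{i,a}=F_{(i,a)}(X,Z)F_{(i,a)}(X',Z)$, put
\[
\mathsf H(\nu)=\frac1mH(Z\,|\,X,Z[X]),\qquad
\Phi(\nu)=\mathsf H(\nu)-\frac1m\sum_{i,a}\lambda_a\E B_{i,a},\qquad
\Psi(\nu)=\frac1m\sum_i\E\tst(B_i).
\]
Thus $\Phi$ rewards uncertainty about the erased bits, and it penalizes the slots at which both patterns cause a failure. The next lemma is the core of the proof. Its upper bound involves only finite models, although $\nu$ is arbitrary.

\begin{lemma}\label{lem:core}
For every $\xi>0$ there are a rational $\kappa\in(0,\kappa_0]$ and $\zeta\in(0,\frac12)$ such that, for all $m$ and $\nu$,
\[
\Phi(\nu)+\kappa\Psi(\nu)\le\phi^*+\kappa(\omega+\xi).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:core}.
\end{IEEEproof}

\subsection{The Source}\label{sec:source}

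The instance depends on the triangle system, on rationals $\kappa\in(0,\kappa_0]$ and $\eta\in(0,\frac12]$, and on a positive integer $L$.

\subsubsection*{Source} A source letter is $S=(Z,K)$. Here $Z\in\{0,1\}^\T$, and $K$ is a table of \emph{keys} $K(w,e,a)\in\{0,1\}^L$ indexed by $w\in[L]$, $e\in\{0,1\}$ and $a\in\T$. All bits of $S$ are independent and uniform.

\subsubsection*{Side information} Independently of $S$, the letter is a \emph{data letter} with probability $1-\eta$ and a \emph{probe letter} with probability $\eta$. Both receivers are told which.
\begin{itemize}
\item At a data letter, draw $(X,X')\sim Q$ and let $U=(X,X',Z[X])$ and $V=(X',X,Z[X'])$.
\item At a probe letter, draw $W\in[L]$ and $E\in\{0,1\}$ uniformly. The variable $U$ consists of $W$, $E$, the keys $K(W,E,a)$ for all $a$, and a pair of \emph{candidates} $(Y_a^0,Y_a^1)$ for each $a$. The candidate with superscript $Z_a$ is $K(W,1-E,a)$. The other is a fresh uniform string in $\{0,1\}^L$, called a \emph{decoy}. The variable $V$ is defined in the same way, with $1-E$ in place of $E$ and with independent decoys.
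\end{itemize}
The pair $(U,V)$ is exchangeable given $S$. At a probe letter, each receiver holds one key of each type. It can also identify the other receiver's key of type $a$ if it knows the bit $Z_a$.

\subsubsection*{Distortion} A reconstruction letter contains, for each type $a$, either a blank or a triple $(w,e,y)\in[L]\times\{0,1\}\times\{0,1\}^L$. Entry $a$ is \emph{correct} if it is a triple with $y=K(w,e,a)$. Let $B_a=1$ if entry $a$ is not correct, and $B_a=0$ otherwise. Compute rationals $\hat\lambda_a\in[\lambda_a,\lambda_a+\eta]$, and put
\[
\ell(B)=\sum_a\hat\lambda_aB_a-\kappa\tst(B),\qquad
d=\frac{\ell(B)-\ell(\mathbf 0)}{\eta}.
\]
Since $\hat\lambda_a>4q_a\ge2\kappa C_\tst$, the function $\ell$ is increasing in each entry. In particular $d\ge0$. Finally, define
\[
\bar\ell=\ell(\mathbf 1)-\ell(\mathbf 0),\qquad
D_0=\frac{1-\eta}{\eta}\,\bar\ell-\ell(\mathbf 0),\qquad
J_0=D_0+\sum_aq_a-\phi^* .
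\]
These three numbers are computable and do not depend on $L$. The number $\bar\ell$ is bounded in terms of the triangle system alone.

\begin{lemma}[Achievability]\label{lem:ach}
For all $\kappa$, $\eta$ and $L$,
\[
\J\le J_0-\kappa\omega'+2k(1+\bar\ell)\eta .
\]
The codes that attain this bound use no private message and satisfy~\eqref{eq:crr}.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

\begin{lemma}[Converse]\label{lem:conv}
There is a constant $C$, depending only on the triangle system, with the following property. Let $\xi\in(0,1]$, and let $\kappa$ be given by Lemma~\ref{lem:core}. For every $\eta$ and all sufficiently large $L$,
\[
\J\ge J_0-\kappa(\omega+\xi)-C\eta .
\]
This holds even under the letter-wise form of~\eqref{eq:crr}.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:bounds}}\label{sec:proof}

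\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
(a) Fix a subgroup test. For each choice of $(\Lambda,\kappa,\eta,L)$, form the system of Lemma~\ref{lem:system} and the instance of Section~\ref{sec:source}, and let
\[
y(\Lambda,\kappa,\eta,L)=c_0+\frac{J_0+2k(1+\bar\ell)\eta-\J}{\kappa}.
\]
Lemmas~\ref{lem:system} and~\ref{lem:ach} give $y\ge c_0+\omega'\ge\val$ for every choice. On the other hand, take $\Lambda$ so large that $c_0+\omega\le\val$. Given $\xi\in(0,1]$, take $\kappa$ from Lemma~\ref{lem:core}, then $\eta$ small, and then $L$ large. Lemma~\ref{lem:conv} gives $y\le\val+2\xi$. Hence $\val=\inf y$.

If $\J$ were enumerable from below, then $y$ would be enumerable from above, uniformly in the parameters. Running through all parameters would enumerate $\val$ from above, which contradicts Theorem~\ref{thm:AL}.

(b) The product of $j$ independent copies of an exchangeable instance, with the distortions added, is exchangeable. Its minimum sum rate at distortion $jD$ is $jR(D)$. Indeed, a code for the product is a code for the original instance, and $j$ copies of a code for the original instance form a code for the product. An algorithm with error $\Delta$ would therefore compute $R(D)$ with error $\Delta/j$, for every $j$.

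Now evaluate $R(D)+D$ on the grid $\underline D+h,\underline D+2h,\dots$, up to the first point beyond $\overline D$. Since $R$ is nonincreasing, the least of these values is within $h$ of $\J$. So $\J$ would be computable, contrary to (a).

Lemmas~\ref{lem:ach} and~\ref{lem:conv} apply to each variant in the last sentence of the theorem, and so does this proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:bounds}]
The auxiliary alphabets of both bounds have explicit finite sizes~\cite[Lemma~6]{VT16}. In both, the condition that the reconstruction be a function of a G\'acs--K\"orner common part means that two decoding functions agree with probability one. There are finitely many pairs of such functions. For each pair, agreement depends only on which entries of the test channels vanish. Hence the Lagrangian of either bound is the minimum of finitely many explicit continuous functions, each over a product of probability simplices, and it is computable. The same is true of the $j$-letter extensions. By Theorem~\ref{thm:main}, none of these Lagrangians equals $\J$ on every exchangeable instance.
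\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

The rate region of successive refinement with common receiver reconstructions cannot be computed in general. This remains so for statistically identical receivers, for which both the unconstrained problem and the problem of agreeing with the encoder have single-letter solutions. Characterizations such as those of~\cite{VT16} must therefore restrict the source, the distortion measure, or both. Our reduction uses large alphabets and specially designed distortion measures. It does not show that the rate is uncomputable for any fixed alphabet size, and it says nothing about Hamming distortion. Both questions remain open.

\appendices

\section{Proof of Lemma~\ref{lem:system}}\label{app:system}

By M\"obius inversion there are rationals $c_{\W'}$ such that $\mathsf a(\mathcal A)=\sum_{\W'\subseteq\mathcal A}c_{\W'}$ for all $\mathcal A\subseteq\W$. Add a letter $\ee$ that stands for the identity. Pad the elements of $\W$ with $\ee$, so that they become strings of a common length $l\ge2$ over $\Sigma\cup\Sigma^{-1}\cup\{\ee\}$. Let $w_0=\ee^l$.

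Within a colour we denote the types by $0,1,2$. To \emph{tie} two arrows of different colours, we create a new colour and two tests of weight $\Lambda$. Each test consists of the arrow $(0,1)$ of the new colour and one of the two given arrows. The system is built as follows.
\begin{enumerate}
\item For each nonempty string $w$ of length at most $l$, create a colour. Denote its arrow $(0,1)$, and the permutation by which that arrow acts, by $\Pi_w$.
\item For each such string $w=w's$ of length at least two, where $s$ is a letter, create a \emph{product colour}. Tie its arrows $(0,1)$, $(1,2)$, $(0,2)$ to $\Pi_s$, $\Pi_{w'}$, $\Pi_w$, respectively.
\item For each $s\in\Sigma$, tie $\Pi_{\ee s}$ to $\Pi_{s\ee}$, and $\Pi_{ss^{-1}}$ to $\Pi_{\ee\ee}$.
\item For each nonempty $\W'\subseteq\W$ and each $w\in\W'\cup\{w_0\}$, create a colour and tie its arrow $(0,1)$ to $\Pi_w$. These $|\W'|+1$ arrows form a \emph{main test} of weight $c_{\W'}$.
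\end{enumerate}
The main tests have disjoint sets of colours, and they contain no colour created for a tie. The two tests of a tie contain its new colour and differ in their other colour. So the condition on colours in Definition~\ref{def:system} holds. Let $n_1$ be the number of tests that belong to ties, and put $c_0=c_\emptyset-\Lambda n_1$.

Let $\sigma$ be an assignment on $[m]$, with $\sigma(\ee)$ the identity. On $[m]\times\mathbb Z_{l+2}$ let $\Pi_w(i,j)=(\sigma(w)i,\,j+|w|)$. Give the product colour of $w=w's$ the permutations $(\mathrm{id},\Pi_s,\Pi_w)$. In every other colour only the arrow $(0,1)$ is prescribed, say as $\Pi$, and we use $(\mathrm{id},\Pi,\Pi_\ee\Pi)$. Every arrow shifts $j$ by a nonzero amount, so the model is proper. All ties hold everywhere. The main test of $\W'$ holds at $(i,j)$ if and only if every word in $\W'$ fixes $i$. Hence $c_0$ plus the value of the model equals the value of $\sigma$, and $\val\le c_0+\omega'$.

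Conversely, take any model. Let $x$ be the sum, over the tests that belong to ties, of the fraction of points at which the test fails. Write $\approx$ for equality up to $O(x)$ in normalized Hamming distance, with constants that depend only on the subgroup test. This distance is invariant under multiplication on either side. In every colour $\pi_{02}=\pi_{12}\pi_{01}$, so the ties of item~2 give $\Pi_{w's}\approx\Pi_{w'}\Pi_s$.

Put $r=\Pi_\ee$, and define $\sigma(s)=r^{-1}\Pi_s$ for $s\in\Sigma$. Item~3 gives $r\sigma(s)\approx\sigma(s)r$ and $\Pi_{s^{-1}}\approx r\sigma(s)^{-1}$. Therefore $\Pi_w\approx r^{|w|}\sigma(w)$ for every string $w$. Up to a fraction $O(x)$ of the points, the main test of $\W'$ holds exactly at the points fixed by all $\sigma(w)$ with $w\in\W'$. So $c_0$ plus the value of the model is at most $\val-\Lambda x+O(x)$. For large $\Lambda$ this is at most $\val$.

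\section{Proofs of Lemmas~\ref{lem:tangent} and~\ref{lem:coupling}}\label{app:small}

\subsubsection*{Lemma~\ref{lem:tangent}}
The weight $\theta_ae^{-\theta_at}$ has integral $q_a$ over $[0,1]$ and is at least $q_a(1-q_a)$. Hence $\psi_a'(\mu_a)\ge q_a(1-q_a)/2\ge18q_a/37$. Since $\mu_a\le2/37$, we obtain $\lambda_a\ge4.5q_a$. On $[0,\frac12]$,
\[
\psi_a''(\mu)=\int_0^1t(1-t)(1-\mu)^{t-2}\theta_ae^{-\theta_at}\,dt\le q_a<2\lambda_a .
\]
So $\psi_a(\mu)-\lambda_a\mu^2$ is strictly concave on this interval. It vanishes at $0$ and is stationary at $\mu_a$, where it therefore has a strict and positive maximum. On $[\frac12,1]$ it is at most $q_a-\lambda_a/4<0$.

\subsubsection*{Lemma~\ref{lem:coupling}}
Multiply out the product of the densities~\eqref{eq:Q} over the positions. This gives
\begin{equation}\label{eq:expand}
\E[f(X)f'(X')]=\sum_{\mathcal I,\,(\tau_j)_{j\in\mathcal I}}n_0^{-|\mathcal I|}\;
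\E\Big[f(X)\prod_{j\in\mathcal I}\chi_{\tau_j}(X_j)\Big]\,
\E\Big[f'(X)\prod_{j\in\mathcal I}\chi_{\tau_j}(X_j)\Big],
\end{equation}
where $\mathcal I$ runs over the subsets of $[m]$ and each $\tau_j$ over the tests. For $f'=f$ every term is nonnegative, and the term $\mathcal I=\emptyset$ equals $(\E f(X))^2$. This proves (a).

For (b), note that $O_{(i,a)}$ depends on two slots of one colour, whereas every $\chi_\tau$ involves at least two colours. So only $\mathcal I=\emptyset$ contributes to $\E B_{i,a}$, which equals $\mu_a^2$.

Next fix $i$ and $\tau$, and apply the same expansion of the density to $\E\prod_{(a,b)\in\tau}(B_{i,a}-\mu_a^2)$. When $X$ and $X'$ are independent, the factors of this product are independent and have mean zero. Hence a term can be nonzero only if its characters involve, for each $(a,b)\in\tau$, one of the two slots on which $O_{(i,a)}$ depends, and involve no slot outside these pairs. In particular $\mathcal I\neq\emptyset$, and the colours of each $\tau_j$ are among those of $\tau$. By Definition~\ref{def:system}, $\tau_j=\tau$.

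The only slot of type $b$ in the triangle of $(i,a)$ has position $\pi_{ab}(i)$. Therefore $\mathcal I=\{j\}$, with $j=\pi_{ab}(i)$ for all $(a,b)\in\tau$. If such a $j$ exists, then $\E[O_{(i,a)}(X)(X_{(j,b)}-q_b)]=q_b(1-\mu_a)$ for each arrow, and the term equals $s_\tau$. Otherwise every term is zero. Summing over $\tau$ and $i$ proves (b).

\section{Proof of Lemma~\ref{lem:cube}}\label{app:cube}

\subsubsection*{Part (a)}
Cut $[0,1]$ into $l$ equal pieces, and consider the $l$ windows that consist of $j$ cyclically consecutive pieces. Let $X^{(1)},\dots,X^{(l)}$ be the patterns formed by the Poisson points in these windows. Each pair $(X^{(i)},X)$ has the law of $(X^t,X)$. Let $\mathcal A$ be the set of values of $X^t$ for which $G^t>\delta$. Then $\Pr[G(X)=1,\,X^{(i)}\notin\mathcal A]\le\delta$ for each $i$.

We use Finner's inequality~\cite{Finner}: if events $A_1,\dots,A_l$ are determined by independent variables, and each variable affects at most $j$ of the events, then $\Pr[\bigcap_iA_i]\le\prod_i\Pr[A_i]^{1/j}$. Each piece lies in $j$ windows, so
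\[
g-l\delta\le\Pr[X^{(i)}\in\mathcal A\text{ for all }i]\le\Pr[X^t\in\mathcal A]^{1/t}.
\]
The claim follows because $x\mapsto x^t$ is subadditive.

\subsubsection*{Part (b)}
Let $\varrho\in(0,\frac1{10})$. We will choose $\varrho$ small, then $t$ small, and then $\xi'=\min\{\varrho,t^2\}$. In particular $g\ge0.8$. Constants in $O(\cdot)$ depend only on the triangle system, and those in $O_\varrho(\cdot)$ also on $\varrho$. Put $C_0=\max_a1/(q_a(1-q_a))$ and
\[
p_\beta=1-e^{-\theta_\beta t}\le\frac t2,\qquad
\Upsilon_\beta=\frac{X^t_\beta-p_\beta}{1-p_\beta},\qquad
y_\beta=\E[G(X)|X_\beta=1]-g .
\]
A direct computation gives $\E[X_\beta-q_\beta|X^t]=(1-q_\beta)\Upsilon_\beta$. The variance of this variable, divided by that of $X_\beta$, is $(e^{\theta_\beta t}-1)/(e^{\theta_\beta}-1)\le t$. Expand $G$ in the orthogonal basis of products of the variables $X_\beta-q_\beta$, and condition on $X^t$. By Bessel's inequality,
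\[
G^t=g+\sum_\beta y_\beta\Upsilon_\beta+G_2,\qquad\sum_\beta y_\beta^2\le C_0,\qquad\E G_2^2\le t^2,
\]
where $G_2$ collects the terms of degree at least two.

Let $N=\{\beta:\E[G(X)|X_\beta=1]\le4\varrho\}$. On $N$ we have $|y_\beta|\ge0.4$, so $|N|\le7C_0$. Call $\beta$ \emph{large} if $|y_\beta|>\varrho^3$. There are at most $C_0\varrho^{-6}$ large slots. Let $G_1$ be the sum of $y_\beta\Upsilon_\beta$ over the slots that are not large. The $\Upsilon_\beta$ are independent, with mean zero and $\E\Upsilon_\beta^4\le\E\Upsilon_\beta^2\le t$. Hence
\[
\E G_1^4\le C_0\varrho^6t+3C_0^2t^2 .
\]

Suppose that $X^t$ erases no slot of $N$ and at most one large slot, and that $|G_1|\le\varrho$ and $|G_2|\le\varrho$. The unerased large slots contribute $O_\varrho(t)$ to $G^t$. The sum of $g$ and the contribution of the erased large slot, if there is one, exceeds $4\varrho$. So $G^t\ge2\varrho-O_\varrho(t)>\varrho$ when $t$ is small. Writing $\theta(N)=\sum_{\beta\in N}\theta_\beta$, the union bound and Markov's inequality now give
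\[
\Pr[G^t\le\varrho]\le\theta(N)\,t+C_0\varrho^2t+O_\varrho(t^2).
\]
Let $\Theta=-\ln(1-\mu_a)$. By hypothesis the left side is at least $\Theta t-O(t^2)$. For $t$ small enough in terms of $\varrho$, we conclude that $\theta(N)\ge\Theta-O(\varrho^2)$.

By the definition of $N$,
\begin{equation}\label{eq:inside}
\Pr[G(X)=1,\,X_N\ne\mathbf 0]\le4\varrho|N|=O(\varrho).
\end{equation}
Thus $g\le e^{-\theta(N)}+O(\varrho)$, and so $\theta(N)\le\Theta+O(\varrho)$. Since $|N|\le7C_0$, the number $\theta(N)$ lies in a fixed finite set. For small $\varrho$ it must equal $\Theta$.

The numbers $1-q_b$ are multiplicatively independent: in a nontrivial relation among them, the largest of the primes $1/q_b$ involved could not cancel. Hence $\theta(N)=\Theta$ forces $N$ to consist of one slot of each of the two required types. Finally $\Pr[X_N=\mathbf 0]=1-\mu_a$ is within $\varrho$ of $g$. Together with~\eqref{eq:inside}, this gives $\Pr[G(X)\ne\ind\{X_N=\mathbf 0\}]=O(\varrho)$.

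\section{Proof of Lemma~\ref{lem:core}}\label{app:core}

Consider any sequence of triples $(m,\nu,\zeta)$ with $\zeta\to0$. We prove that
\begin{itemize}
\item[(A)] $\limsup\Phi(\nu)\le\phi^*$, and
\item[(B)] if $\Phi(\nu)\to\phi^*$, then $\limsup\Psi(\nu)\le\omega$.
\end{itemize}
These claims imply the lemma, as follows. By (A) and (B), there are $\delta_0,\zeta_0>0$ such that $\zeta\le\zeta_0$ and $\Phi\ge\phi^*-\delta_0$ force $\Psi\le\omega+\xi/2$. Choose a rational $\kappa\le\min\{\kappa_0,\delta_0/(2C_\tst)\}$. By (A), choose $\zeta\le\zeta_0$ so that $\Phi\le\phi^*+\kappa\xi/2$ for all $m$ and $\nu$. If $\Phi\ge\phi^*-\delta_0$, the bound of the lemma follows at once. Otherwise $\Phi+\kappa\Psi\le\phi^*-\kappa C_\tst\le\phi^*+\kappa\omega$.

In proving (A) and (B) we may pass to subsequences. Let $\E_a$ denote the average over a uniform slot $\alpha$ of type $a$ and an independent $z\sim\nu$. For each $(\alpha,z)$, let $G=1-F_\alpha(\cdot,z)$, and define $g$ and $G^t$ as in Lemma~\ref{lem:cube}.

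\subsubsection*{Step 1: An area formula}
Let $h_\alpha(t)$ be the conditional entropy of $Z_\alpha$ given $X^t$ and the other bits of $Z$ that $X^t$ does not erase. Let $h_a(t)$ be its average over the slots of type $a$. These functions are nondecreasing and take values in $[0,1]$.

The entropy $H(Z|X^t,Z[X^t])$ vanishes at $t=0$ and is multilinear in the erasure probabilities $1-e^{-\theta_\alpha t}$. By the chain rule, its partial derivative with respect to the probability of slot $\alpha$ is $h_\alpha(t)$. As in the area theorem of~\cite{AKB}, we obtain
\begin{equation}\label{eq:area}
\mathsf H(\nu)=\sum_a\int_0^1h_a(t)\,\theta_ae^{-\theta_at}\,dt .
\end{equation}

\subsubsection*{Step 2: Entropy is bounded by failures}
Fix a rational $t\in(0,1]$ and a slot $\alpha=(i,a)$. Put $\delta=\zeta^{1/3}$ and $n_2=\lceil\zeta^{-1/2}\rceil$. An observer of $X^t$ and $Z[X^t;i]$ can make $n_2$ independent trials. In each trial it continues the Poisson processes from time $t$ to time $1$, obtains a pattern $X$, and computes the posterior law of $Z_\alpha$ given $Z[X;i]$. At the first trial in which some value has posterior probability at least $1-\zeta$, it guesses that value. If there is no such trial, it abstains.

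The probability of a wrong guess is at most $n_2\zeta$. Given $X^t$ and $Z=z$, the probability of abstaining is at most $(1-G^t)^{n_2}$. Fano's inequality and the concavity of $h_2$ give, for small $\zeta$,
\[
h_a(t)\le\E_a\Pr[G^t\le\delta]+(1-\delta)^{n_2}+h_2(n_2\zeta).
\]
The last two terms tend to zero. With Lemma~\ref{lem:cube}(a),
\begin{equation}\label{eq:chain}
h_a(t)\le\E_a\Pr[G^t\le\delta]+o(1)\le\E_a[1-g^t]+o(1).
\end{equation}

\subsubsection*{Step 3: Proof of (A), and the shape of the failure indicators}
Pass to a subsequence along which, for every $a$, the law of $g$ under $\E_a$ converges to that of a variable $g_a$, and $h_a$ converges pointwise to a nondecreasing function $h_a^\infty$. The latter is possible by Helly's selection theorem. By~\eqref{eq:chain}, $h_a^\infty(t)\le\E[1-g_a^t]$ for rational $t$. The right side is continuous on $(0,1]$, so the inequality holds on this whole interval.

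Applying Lemma~\ref{lem:coupling}(a) for each $z$ gives $\frac1m\sum_i\E B_{i,a}\ge\E_a(1-g)^2$. Hence, by~\eqref{eq:psi},~\eqref{eq:area} and Lemma~\ref{lem:tangent},
\[
\limsup\Phi(\nu)\le\sum_a\E\big[\psi_a(1-g_a)-\lambda_a(1-g_a)^2\big]\le\phi^* .
\]
This proves (A).

Assume from now on that $\Phi(\nu)\to\phi^*$. Then both inequalities are equalities. Lemma~\ref{lem:tangent} gives $g_a=1-\mu_a$ almost surely. Also $h_a^\infty(t)=1-(1-\mu_a)^t$ for almost all $t$, and therefore, by monotonicity and the upper bound, for all $t\in(0,1]$. So both inequalities in~\eqref{eq:chain} are asymptotically tight. The second holds for each $(\alpha,z)$ separately, with a uniform error. It follows that, for each rational $t$, $\Pr[G^t\le\delta]$ tends to $1-(1-\mu_a)^t$ in probability under $\E_a$.

Lemma~\ref{lem:cube}(b) now applies. We can assign to every $(\alpha,z)$ a pair $N_\alpha(z)$ of slots, one of each of the other two types with the colour of $\alpha$, so that the functions $\tilde O_{\alpha,z}(x)=\ind\{x_{N_\alpha(z)}\ne\mathbf 0\}$ satisfy
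\begin{equation}\label{eq:FO}
\E_a\Pr\big[F_\alpha(X,z)\ne\tilde O_{\alpha,z}(X)\big]\to0 .
\end{equation}
It remains to show that these pairs fit together into triangles.

\subsubsection*{Step 4: The failure indicators form an approximate gradient}
For a function $f$ of a pattern, let $\partial_\alpha f$ be its value with $x_\alpha=1$ minus its value with $x_\alpha=0$. For $z$ in the support of $\nu$, define
\[
\iota_z(x)=-\log\Pr\big[Z=z\,\big|\,Z[x]=z[x]\big].
\]
Then $\partial_\alpha\iota_z(x)$ is minus the logarithm of the posterior probability of $z_\alpha$ given the other unerased bits. Its mean over $(X,Z)$ is $h_\alpha(1)$, and it exceeds $y$ with probability at most $2^{1-y}$.

For $\alpha=(i,a)$, let $\mathcal C$ be the event that $(X,Z[X;i])$ gives some value of $Z_\alpha$ posterior probability at least $1-\zeta$. Outside $\mathcal C$ we have $F_\alpha=1$. Moreover $\Pr[F_\alpha=1,\,\mathcal C]\le\zeta$. Since further conditioning reduces entropy, the contribution of $\mathcal C$ to $h_\alpha(1)$ is at most $h_2(\zeta)$.

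Average over the slots of type $a$. Both $h_a(1)$ and the probability of the complement of $\mathcal C$ tend to $\mu_a$. A binary entropy is at most one, with equality only for the uniform law. So outside $\mathcal C$, the posterior law of $Z_\alpha$ given the other unerased bits tends in probability to the uniform law. Thus $\partial_\alpha\iota_Z(X)-F_\alpha(X,Z)\to0$ in probability, both on $\mathcal C$ and outside it. The exponential tail bound turns this into convergence in mean square. With~\eqref{eq:FO},
\begin{equation}\label{eq:L2}
\frac1m\sum_\alpha\E\big(\partial_\alpha\iota_Z(X)-\tilde O_{\alpha,Z}(X)\big)^2\to0 .
\end{equation}

\subsubsection*{Step 5: The pairs close up into triangles}
Fix $z$. For distinct slots $\alpha,\beta,\gamma$, the number
\[
\Delta_z(\{\alpha,\beta,\gamma\})=\E\,\partial_\alpha\partial_\beta\partial_\gamma\iota_z(X)
\]
depends only on the unordered triple. For any $f$, the mean of $\partial_\beta\partial_\gamma f(X)$ is the coefficient of $(X_\beta-q_\beta)(X_\gamma-q_\gamma)$ in the orthogonal expansion of $f$. By Bessel's inequality, the sum of the squares of these means is at most $C_0^2\,\E f(X)^2$, with $C_0$ as in Appendix~\ref{app:cube}. Apply this to $f=\partial_\alpha\iota_z-\tilde O_{\alpha,z}$, and note that $\partial_\beta\partial_\gamma\tilde O_{\alpha,z}=-\ind\{N_\alpha(z)=\{\beta,\gamma\}\}$. Summing over $\alpha$,
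\begin{equation}\label{eq:bessel}
\sum_\alpha\ \sum_{\{\beta,\gamma\}\not\ni\alpha}\Big(\Delta_z(\{\alpha,\beta,\gamma\})+\ind\{N_\alpha(z)=\{\beta,\gamma\}\}\Big)^2
\le C_0^2\sum_\alpha\E\big(\partial_\alpha\iota_z(X)-\tilde O_{\alpha,z}(X)\big)^2 .
\end{equation}

Call the triple $A=\{\alpha\}\cup N_\alpha(z)$ \emph{closed} if $N_\beta(z)=A\setminus\{\beta\}$ for all $\beta\in A$. If $A$ is not closed, then the left side of~\eqref{eq:bessel} contains both $(\Delta_z(A)+1)^2$ and $\Delta_z(A)^2$, whose sum is at least $\frac12$. Different triples give different terms, and a triple arises from at most three slots $\alpha$. By~\eqref{eq:L2}, the expected number of slots that lie in no closed triple is $o(m)$.

Closed triples are disjoint, and each contains the three types of one colour. In each colour, the three types therefore have equally many slots left over. Group these into triples arbitrarily. This yields a model $\sigma(z)$, for which $O_\alpha=\tilde O_{\alpha,z}$ whenever $\alpha$ lies in a closed triple.

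The function $\tst$ is bounded, and $X$ and $X'$ have the same law. By~\eqref{eq:FO}, replacing each $F_\alpha(\cdot,Z)$ by the function $O_\alpha$ of the model $\sigma(Z)$ changes $\Psi(\nu)$ by $o(1)$. Since $Z$ is independent of $(X,X')$, Lemma~\ref{lem:coupling}(b) shows that the result is the expected value of $\sigma(Z)$. This is at most $\omega$, which proves (B).

\section{Proof of Lemma~\ref{lem:ach} (Achievability)}\label{app:ach}

Fix a proper model on $[m]$, and divide the source into blocks of $m$ letters. In each block, the encoder computes the parity of the three bits of $Z$ in every triangle. It sends a Slepian--Wolf description~\cite{SW} of the sequence of parities as the common message. By exchangeability, one description serves both receivers, and both recover all parities with probability tending to one.

A receiver already knows the parity of a triangle unless one of its three slots is erased or lies in a probe letter. If the types of the triangle are $a,b,b'$, this has probability at most $1-e^{-(\theta_a+\theta_b+\theta_{b'})}+3\eta$. Since $1-\mu_a=e^{-\theta_b-\theta_{b'}}$, we have
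\[
q_a-\psi_a(\mu_a)=\int_0^1\theta_ae^{-(\theta_a+\theta_b+\theta_{b'})t}\,dt .
\]
The sum of this expression over the three types is $1-e^{-(\theta_a+\theta_b+\theta_{b'})}$. So the rate
\[
\sum_a\big(q_a-\psi_a(\mu_a)\big)+k\eta
\]
is sufficient.

At a data letter, both receivers output blanks. At a probe letter $i$, they treat each type $a$ as follows. Because the model is proper, the other two slots of the triangle of $(i,a)$ lie in other letters. If one of these is a probe letter, both receivers output a blank. Otherwise:
\begin{itemize}
\item If Receiver~1 has both slots unerased, it computes $Z_{i,a}$ from the parity and identifies $K_i(W_i,1-E_i,a)$, which Receiver~2 holds. Both output this key with its indices.
\item If not, but Receiver~2 has both slots unerased, then in the same way both output $K_i(W_i,E_i,a)$ with its indices.
\item In the remaining case both output a blank.
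\end{itemize}
Both receivers know both erasure patterns, so they select the same case. Their outputs are identical whenever the parities are decoded correctly.

At a probe letter, the vector $B$ coincides with that of Lemma~\ref{lem:coupling}(b) unless one of at most $2k$ other letters is a probe letter. If $v$ is the value of the model, the expected distortion is therefore at most
\[
D_0+\sum_a\hat\lambda_a\mu_a^2-\kappa v+2k\eta\bar\ell+o(1).
\]
Add the rate, use $\hat\lambda_a\le\lambda_a+\eta$, and take the supremum over proper models.

\section{Proof of Lemma~\ref{lem:conv} (Converse)}\label{app:conv}

Fix $\xi$, the numbers $\kappa$ and $\zeta$ from Lemma~\ref{lem:core}, and $\eta$. Take a code of length $n$, and give the pair of messages $M=(M_{uv},M_v)$ to both receivers. Let $r$ be the sum rate, let $D$ be the distortion of Receiver~1, and suppose that $e_i=\Pr[\hat S_i\ne\tilde S_i]$ has average at most $\varepsilon$. We may assume that $r\le J_0+\kappa C_\tst$, since otherwise $r+D$ already exceeds the claimed bound. Below, $o(1)$ denotes a term that tends to zero as $L\to\infty$ and $\varepsilon\to0$, uniformly in $n$ and in the code.

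It is convenient to draw the patterns $(X_i,X_i')$ at every letter, whether or not they are used. Define the \emph{context} $\Gamma_i$ of letter $i$ as follows. At a data letter, it records only that the letter is a data letter. At a probe letter, it consists of $W_i$, $E_i$, the decoys, $Z_i$, and the keys $K_i(W_i,\cdot,\cdot)$. Let
\[
\Xi=(Z^n,X^n,X'^n,\Gamma^n),\qquad\Xi_i=(Z^n,X^n,X'^n,\Gamma^{n\setminus i}).
\]
Both $U^n$ and $V^n$ are functions of $\Xi$. The triple $(M,K_i,\Xi_i)$ is independent of whether $i$ is a probe letter, and of $W_i$, $E_i$ and the decoys of letter $i$.

Let $\mathcal E_i$ consist of $M$, $\Gamma^{n\setminus i}$, $X^{n\setminus i}$, and the bits $Z_j[X_j]$ of all data letters $j\ne i$. Let $F_{i,a}$ indicate that the true value of $Z_{i,a}$ has posterior probability less than $1-\zeta$ given $\mathcal E_i$. Define $F'_{i,a}$ in the same way from $X'$, and put $B^*_{i,a}=F_{i,a}F'_{i,a}$. The vector $B_i^*$ is a function of $(M,\Xi_i)$, so its law is the same at probe letters and at data letters.

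\subsubsection*{Step 1: Keys that are not shown cannot be produced}
Call a key of letter $i$ \emph{hidden} if it is not part of $\Gamma_i$, and let $I_i$ be the mutual information between $M$ and the hidden keys of letter $i$, given $\Xi$. Given $\Xi$, all hidden keys are independent and uniform. At a data letter every key is hidden. Hence
\begin{equation}\label{eq:Ii}
\sum_iI_i\le nr,\qquad I(K_i;M|\Xi_i)\le\frac{I_i}{1-\eta}\le2I_i .
\end{equation}
Consider the event that entry $a$ of $\hat S_i$ is correct and names a hidden key. If $M$ were independent of the hidden keys of letter $i$ given $\Xi$, this event would have probability at most $2^{-L}$. By the data processing inequality for relative entropy, its actual probability is at most $(I_i+1)/L$. The average over $i$ is $o(1)$.

\subsubsection*{Step 2: Producing the other receiver's key requires knowing the bit}
Condition on $i$ being a probe letter. Say that Receiver~1 \emph{guesses} $Z_{i,a}=y$ if its two candidates of type $a$ are different and entry $a$ of its output is $(W_i,1-E_i,Y_a^y)$. A wrong guess means that it outputs its decoy. This decoy is independent of $(M,V^n)$, so Receiver~2 outputs the same string with probability at most $2^{-L}$. Thus
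\begin{equation}\label{eq:wrong}
\Pr[\text{wrong guess}]\le e_i/\eta+2^{-L}.
\end{equation}

Compare the true law with the law $\Pr^\circ$ under which the keys $K_i(W_i,\cdot,\cdot)$ used to form $U_i$ are replaced by fresh uniform strings, while $M$ and $\Xi_i$ are unchanged. The relative entropy between the two laws of $(M,\Xi_i,U_i)$ is at most
\[
\frac1L\sum_{w=1}^LI\big(K_i(w,\cdot,\cdot);M\,\big|\,\Xi_i\big)\le\frac{I(K_i;M|\Xi_i)}{L}\le\frac{2I_i}{L}.
\]
By Pinsker's inequality, their total variation distance is at most $\delta_i=\sqrt{2I_i/L}$. By~\eqref{eq:Ii}, the average of $\delta_i$ is $o(1)$.

Under $\Pr^\circ$, all strings in $U_i$ are independent and uniform, so $U_i$ is independent of $(M,\Xi_i)$. The guess is a function of $(\mathcal E_i,X'^{n\setminus i},U_i)$, and under $\Pr^\circ$ the last two components are independent of $Z_i$ given $\mathcal E_i$. Hence a guessed value whose posterior probability given $\mathcal E_i$ is below $1-\zeta$ is wrong with conditional probability at least $\zeta$. Therefore
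\[
\zeta\,\Pr^\circ[\text{right guess},\,F_{i,a}=1]\le\Pr^\circ[\text{wrong guess}].
\]
Returning to the true law and using~\eqref{eq:wrong},
\[
\Pr[\text{right guess},\,F_{i,a}=1]\le\delta_i+\frac{e_i/\eta+2^{-L}+\delta_i}{\zeta}.
\]
The average over $i$ is $o(1)$. The same argument applies to Receiver~2 and $F'_{i,a}$.

\subsubsection*{Step 3: The distortion}
Let $B_i$ be the vector that marks the incorrect entries of $\hat S_i$. By Step~1, at data letters $B_i=\mathbf 1$ except with average probability $o(1)$.

At a probe letter, discard the events that the receivers disagree, that two candidates in a pair coincide, and that a correct entry names a hidden key. They have average probability $o(1)$. A correct entry $a$ then contains $K_i(W_i,1-E_i,a)$ or $K_i(W_i,E_i,a)$, and both receivers output it. In the first case Receiver~1 guesses $Z_{i,a}$ rightly, and in the second case Receiver~2 does. By Step~2, it follows that $B_i\ge B_i^*$ entrywise, except with average probability $o(1)$. Since $\ell$ is increasing, and $d$ is bounded independently of $L$,
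\begin{equation}\label{eq:dist}
D\ge D_0+\frac1n\sum_i\E\ell(B_i^*)-o(1).
\end{equation}

\subsubsection*{Step 4: The rate}
Let $\mathcal D$ be the set of data letters, and $m=|\mathcal D|$. Let $\nu$ be the conditional law of $Z_{\mathcal D}$ given $(M,\Gamma^n)$. Terms with $m=0$ are read as zero. Given $\Gamma^n$, the bits $Z_{\mathcal D}$ are independent and uniform. The patterns are independent of $(M,\Gamma^n,Z^n)$. Hence
\begin{equation}\label{eq:rate}
nr\ge I\big(Z_{\mathcal D};M\,\big|\,\Gamma^n,X_{\mathcal D},Z_{\mathcal D}[X_{\mathcal D}]\big)
=\E\Big[m\Big(\sum_aq_a-\mathsf H(\nu)\Big)\Big].
\end{equation}
For $i\in\mathcal D$, the indicators $F_{i,a}$ and $F'_{i,a}$ are exactly those defined by~\eqref{eq:F} for the law $\nu$ and the patterns $X_{\mathcal D}$ and $X'_{\mathcal D}$. We also have $\hat\lambda_a\ge\lambda_a$, and $\ell\ge-\kappa C_\tst\ge-1$ at the probe letters. So
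\begin{equation}\label{eq:loss}
\sum_i\E\ell(B_i^*)\ge\E\big[m\big(\mathsf H(\nu)-\Phi(\nu)-\kappa\Psi(\nu)\big)\big]-\eta n .
\end{equation}
Combine~\eqref{eq:dist}--\eqref{eq:loss}, apply Lemma~\ref{lem:core} to each realization of $\nu$, and use $\E m=(1-\eta)n$. This gives
\[
r+D\ge D_0+(1-\eta)\Big(\sum_aq_a-\phi^*-\kappa(\omega+\xi)\Big)-\eta-o(1).
\]
The expression in large parentheses is bounded in terms of the triangle system. Let $\varepsilon\to0$, and take $L$ so large that the remaining $o(1)$ is at most $\eta$. Then $\J\ge J_0-\kappa(\omega+\xi)-C\eta$, as claimed.

\end{document}
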